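\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Kb}{\overline K}
\newcommand{\BR}{{\cal B}}
\newcommand{\am}{{\cal A}}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}

\title{Quark Exchange and Resonance Formation\\ in Hadronic $D$ Decays to $\eta'$ and $\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decays $(D^0,D^+,D_s^+)\to P\eta,\,P\eta'$ are analyzed with a reaction
matrix that contains both resonance formation and quark exchange. We show that
resonance formation alone, with nonet couplings, is excluded. For any resonance
parameters and any weak amplitudes, it turns the measured $D\to\Kb\pi$ rates
into the bound $\BR(D^0\to\Kb^0\eta')\geq3.8\%$, twice the observed value. With
quark exchange included and the pole of the reaction matrix placed at the $D$
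mass, the nonet-symmetric coupled-channel problem is solved in closed form.
Unitarity then forces $\BR(D^0\to\Kb^0\eta')>1.6\%$ for arbitrary symmetric weak
amplitudes. If only tree amplitudes are rescattered, through $S^{1/2}$, three
real parameters remain and the $\Kb\pi$ rates fix them. We find
$\BR(D^0\to\Kb^0\eta)=0.99\%$ and $\BR(D^0\to\Kb^0\eta')=1.65\%$, against the
measured $0.96\%$ and $1.77\%$. All fourteen measured $\eta$ and $\eta'$
amplitudes are reproduced within $25\%$ in modulus, although none is fitted.
The dependence on the model assumptions is substantial and is described.
\end{abstract}

\section{Introduction}

Fourteen decays of charmed mesons into an $\eta$ or $\eta'$ and a second
pseudoscalar meson have now been measured (see Table I). The decay
$D^0\to\Kb^0\eta'$ is almost twice as frequent as $D^0\to\Kb^0\eta$ in spite of
its smaller phase space. Both it and $D^+\to\pi^+\eta$ lie more than ten times
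above the factorization estimates. Cheng and Tseng \cite{CT}, using the reaction
matrix of \.Zenczykowski \cite{Zen}, traced this to final-state interactions
(FSI) through scalar $q\bar q$ resonances. They obtained $0.90\%$ and $0.12\%$
for these two modes. The present data are $1.77\%$ and $0.38\%$.

Later analyses describe the data much better by fitting the long-distance
amplitudes \cite{Rosner,Cheng02,LY,CC10,FAT,CC24}. The diagrammatic analysis of
Cheng and Chiang \cite{CC24}, which we take as the benchmark, fits seven real
parameters to the Cabibbo-favored rates, four of which involve an $\eta$ or
$\eta'$. Four more parameters describe SU(3) breaking in $W$-exchange. A recent
SU(3) analysis of the $\eta'$ modes leaves all reduced amplitudes free
\cite{Bol}. We know of no calculation that obtains the observed $\Kb^0\eta$ and
$\Kb^0\eta'$ rates from the $\Kb\pi$ rates alone.

The Okubo-Zweig-Iizuka (OZI) rule allows a second rescattering process, quark
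exchange \cite{Don,ZL}. It was set aside in \cite{CT,Zen}, and was later
considered by itself as a source of the phase of the color-suppressed amplitude
\cite{Cheng02}. The two processes do not commute, and their iteration produces
hairpin diagrams \cite{Zen}. Indeed, if the OZI rule is imposed on the $S$
matrix and its powers, only one of them can be present \cite{Chua}. In this paper
we impose the rule on the reaction matrix and sum both processes to all orders.
We first prove that the resonant mechanism cannot stand alone. We then derive a
lower bound on $\BR(D^0\to\Kb^0\eta')$ in the presence of quark exchange, and
compute all fourteen modes from the three $\Kb\pi$ rates. Finally, we examine
how much the results depend on the assumptions.

\section{Quark-diagram Amplitudes}

Let $M_{ij}$ denote the pseudoscalar meson $q_i\bar q_j$, with
\begin{equation}
\eta=c\,\eta_q-s\,\eta_s,\quad \eta'=s\,\eta_q+c\,\eta_s,\quad
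\eta_q=\frac{M_{uu}+M_{dd}}{\sqrt2},\quad
\pi^0=\frac{M_{uu}-M_{dd}}{\sqrt2},\quad \eta_s=M_{ss}.
\end{equation}
Here $c=\cos\phi$, $s=\sin\phi$, and $\phi=40.4^\circ$ as in \cite{CC24}. We
neglect CP violation and isospin breaking. For Cabibbo-favored $D^0$ decays we
use the orthonormal basis
$(K^-\pi^+,\,\Kb^0M_{uu},\,\Kb^0M_{dd},\,\Kb^0M_{ss})$. External $W$-emission,
internal $W$-emission and $W$-exchange produce the states
\begin{equation}\label{tce}
{\bf t}=(1,0,0,0),\qquad {\bf c}=(0,1,0,0),\qquad {\bf e}=(1,0,1,1).
\end{equation}
The hairpin diagram produces $(0,1,1,1)={\bf e}-{\bf t}+{\bf c}$ and adds
nothing new. The general flavor-symmetric amplitude is therefore
\begin{equation}\label{amp}
\am=T\,{\bf t}+C\,{\bf c}+E\,{\bf e}.
\end{equation}
We write
\begin{equation}
x=A(D^0\to K^-\pi^+),\qquad y=\sqrt2\,A(D^0\to\Kb^0\pi^0),\qquad
P=A(D^+\to\Kb^0\pi^+).
\end{equation}
Isospin alone gives $P=x+y$. With (\ref{amp}) one has $x=T+E$, $y=C-E$ and
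\begin{equation}\label{etas}
A(\Kb^0\eta)=\frac{c}{\sqrt2}\,y+(\sqrt2c-s)E,\qquad
A(\Kb^0\eta')=\alpha_1y+\alpha_2E,
\end{equation}
where $\alpha_1=s/\sqrt2=0.4583$ and $\alpha_2=\sqrt2s+c=1.6781$.

Amplitudes are normalized so that the branching ratio in percent is $w|A|^2$,
with
\begin{equation}\label{w}
w=n_D\,\frac{k}{861\ {\rm MeV}}\,(\tan^2\theta_C)^j .
\end{equation}
Here $k$ is the c.m.\ momentum, $\tan^2\theta_C=0.0533$, and $j=0,1,2$ counts
the degree of Cabibbo suppression. The factor $n_D\propto\tau_D/m_D^2$ equals
$1$, $2.505$ and $1.096$ for $D^0$, $D^+$ and $D_s^+$. The only branching ratios
used to fix parameters are \cite{CC24}
\begin{equation}\label{input}
\begin{gathered}
\BR(K^-\pi^+)=(3.947\pm0.030)\%,\qquad \BR(\Kb^0\pi^0)=(2.311\pm0.036)\%,\\
\BR(\Kb^0\pi^+)=(3.067\pm0.053)\%.
\end{gathered}
\end{equation}
They give $|x|^2=3.947$, $|y|^2=4.627$ and $|P|^2=1.2217$, which determine the
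isospin triangle up to a reflection:
\begin{equation}\label{tri}
p\equiv|P|=1.1053,\qquad x=\frac{P}{p}\,(x_1\pm ix_2),\qquad
x_1=\frac{p^2+|x|^2-|y|^2}{2p}=0.245,\qquad x_2=1.9716 .
\end{equation}

Unitarity and time reversal require $\am=S\am^*$. As in \cite{CT,Zen}, we
describe the strong $S$ matrix by a real symmetric reaction matrix,
$S=(1+iK)/(1-iK)$. A flavor-independent phase multiplying $S$ would change no
rate and is omitted. The condition $\am=S\am^*$ says that $(1-iK)\am$ is real,
that is,
\begin{equation}\label{unit}
\im\am=K\re\am .
\end{equation}
This relation makes no reference to amplitudes ``before'' rescattering.

We can now test the resonant mechanism without assuming factorization or even
(\ref{amp}). Suppose that $K=\sum_R f_R\,{\bf g}_R{\bf g}_R^T$, with any number
of resonances and arbitrary real $f_R$. Suppose also that each resonance has
nonet couplings to two pseudoscalar mesons. With physical masses, the vector in
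(\ref{unit}) has two-body components $\sqrt{k_i}A_i$, and those of ${\bf g}_R$
are proportional to $\sqrt{k_i}\,e_i$, where $e_i$ are the components of
${\bf e}$ along the physical states. Couplings to multibody channels are left
arbitrary. The right-hand side of (\ref{unit}) is a real combination of the
${\bf g}_R$, so $\im A_i=\lambda e_i$ in all two-body channels, with one real
$\lambda$. Hence
\begin{equation}
\im x=\lambda,\qquad \im y=-\lambda,\qquad \im P=0,\qquad
\im A(\Kb^0\eta')=\Big(\frac{s}{\sqrt2}+c\Big)\lambda .
\end{equation}
Since $P$ is real, (\ref{tri}) gives $|\lambda|=x_2$. It follows that
\begin{equation}\label{nogo}
\BR(D^0\to\Kb^0\eta')\ \geq\ \frac{565}{861}
\Big(\frac{s}{\sqrt2}+c\Big)^2x_2^2\ \%=(3.80\pm0.03)\% .
\end{equation}
The bound changes by less than $3\%$ of its value for
$32^\circ\leq\phi\leq45^\circ$. The measured rate is $(1.773\pm0.047)\%$.

Thus resonances that generate the observed $\Kb\pi$ phase produce at least twice
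too many $\eta'$ mesons. No choice of masses, widths, form factors or
short-distance $W$-exchange helps. The conflict does not appear in \cite{CT},
because there the $\Kb\pi$ data were described by separate isospin phases rather
than by the $S$ matrix used for $\Kb^0\eta'$. To remove it one must either
reduce the $\Kb\eta'$ coupling to at most $0.68$ of its nonet value or add
nonresonant rescattering. We follow the second route.

\section{Final-state Interactions}

For two pseudoscalar mesons in an $S$ wave, the OZI rule allows two connected
flavor structures \cite{ZL}. Either a $q\bar q$ pair annihilates and another is
created, or the mesons exchange their antiquarks:
\begin{equation}
N=\sum_{ij}|(M^2)_{ij}\rangle\langle(M^2)_{ij}|,\qquad
X\,|M_{ij}M_{kl}\rangle=|M_{il}M_{kj}\rangle .
\end{equation}
Exchange converts $K^-\pi^+$ into $\Kb^0M_{uu}$, of which only $21\%$ is
$\Kb^0\eta'$. It can therefore supply part of the $\Kb\pi$ phase without
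overproducing the $\eta'$. We shall introduce three assumptions in turn. The
first is the following.

\medskip\noindent
{\bf (i)} Rescattering is confined to two pseudoscalar mesons and is nonet
symmetric, with
\begin{equation}\label{K}
K=\beta X+\frac{\kappa}{3}N,\qquad \beta\equiv\tan\delta,\quad|\delta|<90^\circ .
\end{equation}
The decay amplitudes have the form (\ref{amp}), and physical masses enter only
through (\ref{w}).

\medskip\noindent
The matrix of \cite{CT,Zen} is the case $\beta=0$, where $\kappa$ is the tangent
of the resonant phase.

In the basis of (\ref{tce}), $X$ interchanges the first two components and
$N={\bf e}{\bf e}^T$. Therefore
\begin{equation}\label{alg}
X{\bf t}={\bf c},\quad X{\bf c}={\bf t},\quad
X{\bf e}={\bf e}-{\bf t}+{\bf c},\qquad
N{\bf t}={\bf e},\quad N{\bf c}=0,\quad N{\bf e}=3{\bf e},
\end{equation}
and (\ref{unit}) becomes
\begin{equation}\label{three}
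\im T=\beta\re y,\qquad \im C=\beta\re x,\qquad
\im E=\beta\re E+\frac{\kappa}{3}\re(T+3E).
\end{equation}
The sum of the first two equations shows that $P=pe^{i\delta}$, up to an
irrelevant overall sign. Taking the upper sign in (\ref{tri}), we then have
\begin{equation}\label{xy}
\sqrt{1+\beta^2}\;x=(x_1+ix_2)(1+i\beta),\qquad
\sqrt{1+\beta^2}\;y=(p-x_1-ix_2)(1+i\beta).
\end{equation}
The first of Eqs.~(\ref{three}) reads $\im E=\im x-\beta\re y$, so that
\begin{equation}\label{ImE}
\sqrt{1+\beta^2}\im E=(1-\beta^2)x_2+\beta(2x_1-p).
\end{equation}

Broad scalar resonances lie in the charm mass region. We idealize this as
follows, much as was done for the $a_0$ in \cite{CT}.

\medskip\noindent
{\bf (ii)} The pole of $K$ is at the mass of the decaying meson:
$\kappa\to+\infty$.

\medskip\noindent
The last of Eqs.~(\ref{three}) is then replaced by $\re(T+3E)=0$, or
\begin{equation}\label{ReE}
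\re E=-\tfrac12\re x .
\end{equation}
Inserting (\ref{xy})--(\ref{ReE}) into (\ref{etas}), we find
\begin{align}
\sqrt{1+\beta^2}\,A(\Kb^0\eta')
={}&\alpha_1p-\big(\alpha_1+\tfrac12\alpha_2\big)(x_1-\beta x_2)\nonumber\\
&+i\Big\{(\alpha_2-\alpha_1)(x_2-\beta p)+(2\alpha_2-\alpha_1)\beta x_1
-\alpha_2\beta^2x_2\Big\}\nonumber\\
={}&(0.189+2.558\beta)+i\,(2.405-0.639\beta-3.309\beta^2).
\end{align}
The lower sign in (\ref{tri}) gives the same modulus with $\beta\to-\beta$.
Completing a square,
\begin{align}
(1+\beta^2)\big(|A(\Kb^0\eta')|^2-2.45\big)
={}&(3.309\beta^2+0.639\beta-1.8)^2\nonumber\\
&+0.0895\beta^2+0.1937\beta+0.1297 .
\end{align}
The quadratic in the second line has negative discriminant, so the right-hand
side is positive for all $\beta$. With $w=0.656$ and the central values of
(\ref{input}), we conclude that
\begin{equation}\label{bound}
\BR(D^0\to\Kb^0\eta')>1.60\% .
\end{equation}
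The bound is essentially optimal, since $\beta=-0.84$ gives $1.62\%$. It holds
for any strength of quark exchange and for any short-distance amplitudes of the
form (\ref{amp}), including $W$-exchange and hairpin terms. Under (i) and (ii),
unitarity therefore \emph{requires} $90\%$ of the observed $\Kb^0\eta'$ rate.

To obtain all the rates we must specify the weak input.

\medskip\noindent
{\bf (iii)} Short-distance $W$-exchange and $W$-annihilation vanish, and
\begin{equation}\label{sqrtS}
\am=S^{1/2}(T_0\,{\bf t}+C_0\,{\bf c}),\qquad S^{1/2}=\exp(i\arctan K),
\end{equation}
with real $T_0$ and $C_0$ obeying $|C_0|<|T_0|$. Quark exchange is repulsive in
the exotic channel, $\delta<0$, as is $I=3/2$ $K\pi$ scattering \cite{Est}.

\medskip\noindent
The prescription (\ref{sqrtS}) is a standard one \cite{Smith,Chua}. It satisfies
(\ref{unit}) and preserves the norm of $\am$.

For $\kappa\to+\infty$, the vector ${\bf e}$ is an eigenvector with eigenphase
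$90^\circ$. The other eigenvectors diagonalize $\beta X$ projected onto the
space orthogonal to ${\bf e}$. They are $(1,1,-\frac12,-\frac12)$ and
$(0,0,1,-1)$, on which $X=1$, and ${\bf d}=(2,-3,-1,-1)$, for which
${\bf d}^TX{\bf d}/{\bf d}^T{\bf d}=-\frac23$. The second of these is not
populated. Projecting (\ref{sqrtS}) on the other three gives
\begin{equation}\label{sol}
T+C=(T_0+C_0)e^{i\delta},\qquad 2T-3C=(2T_0-3C_0)e^{i\delta'},\qquad T+3E=iT_0,
\end{equation}
where
\begin{equation}\label{dprime}
\tan\delta'=-\tfrac23\tan\delta .
\end{equation}

The $\Kb\pi$ data determine the three parameters uniquely. Choose the overall
sign so that $T_0+C_0=p$, and put $z=2T_0-3C_0$, so that $T_0=(3p+z)/5$. The
identity $x=\frac25(T+C)+\frac2{15}(2T-3C)+\frac13(T+3E)$ leads to
\begin{equation}\label{fix}
\big(x_1-\tfrac25p\pm ix_2\big)e^{i\delta}-\tfrac{i}{5}p
=\frac{z}{15}\big(2e^{i\delta'}+i\big).
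\end{equation}
The left-hand side has modulus at least $1.76$, so $|z|\geq8.8$. The condition
$|C_0|<|T_0|$ is equivalent to $p+2z>0$, and hence $z>0$. For
$-90^\circ<\delta<0$ the right-hand side then has a positive imaginary part. This
excludes the lower sign, for which the imaginary part of the left-hand side is
at most $0.197-0.221<0$. For the upper sign, the phase of the left-hand side
increases with $\delta$ and that of the right-hand side decreases. Their
difference runs from $-91^\circ$ to $70^\circ$ and has exactly one zero, at
\begin{equation}\label{par}
\delta=-41.86^\circ,\qquad \delta'=30.85^\circ,\qquad T_0=2.705,\qquad
C_0=-1.600 .
\end{equation}
Both sides of (\ref{fix}) equal $1.169+1.379i$ there. From (\ref{sol}),
\begin{equation}\label{TCE}
T=2.247+0.605i,\qquad C=-1.424-1.342i,\qquad E=-0.749+0.700i,
\end{equation}
and therefore
\begin{equation}\label{main}
\BR(D^0\to\Kb^0\eta)=0.99\%,\qquad \BR(D^0\to\Kb^0\eta')=1.65\% .
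\end{equation}
These differ from the measured values by $4\%$ and $7\%$. Equivalently, and
independently of $\phi$, we have
\begin{equation}
C/T=0.84\,e^{-i152^\circ},\qquad E/T=0.44\,e^{i122^\circ}.
\end{equation}
Two of these four numbers are fixed by the $\Kb\pi$ triangle and two are
results. Fits that include the $\eta$ and $\eta'$ data give
$0.83\,e^{-i152^\circ}$ and $0.49\,e^{i122^\circ}$ for $\phi=40.4^\circ$
\cite{CC10}, and $0.85\,e^{-i152^\circ}$ and $0.43\,e^{i124^\circ}$ for
$\phi=43.5^\circ$ \cite{CC24}.

The remaining decays need no further parameter. For the transition
$c\to qu\bar q'$ with spectator antiquark $\bar r$, the four quark diagrams
produce
\begin{equation}\label{gen}
{\bf t}=M_{uq'}M_{qr},\quad {\bf c}=M_{qq'}M_{ur},\quad
{\bf e}=\delta_{ru}(M^2)_{qq'},\quad {\bf a}=\delta_{rq}(M^2)_{uq'},
\end{equation}
where ${\bf a}$ is $W$-annihilation. For singly Cabibbo-suppressed decays one
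takes the difference of $q=q'=d$ and $q=q'=s$. All $D^0$ decays obey (\ref{alg})
by $U$-spin symmetry, so they are described by (\ref{TCE}). For $D^+$ and
$D_s^+$ one has ${\bf e}=0$, and (\ref{alg}) holds with
${\bf t}\leftrightarrow{\bf c}$ and ${\bf e}\to{\bf a}$. For example, in the
basis $(K^+\Kb^0,\,\pi^+M_{ss},\,\pi^+M_{uu},\,\pi^+M_{dd})$ of Cabibbo-favored
$D_s^+$ decay, ${\bf c}$, ${\bf t}$ and ${\bf a}$ are the three vectors in
(\ref{tce}). Writing $\am=T_+{\bf t}+C_+{\bf c}+A\,{\bf a}$, we obtain
\begin{equation}\label{solplus}
T_++C_+=P,\qquad 2C_+-3T_+=(2C_0-3T_0)e^{i\delta'},\qquad C_++3A=iC_0,
\end{equation}
so that
\begin{equation}\label{TCA}
T_+=2.272+0.866i,\qquad C_+=-1.449-1.603i,\qquad A=0.483+0.001i .
\end{equation}
The difference $T_+-T=C-C_+$, of modulus $0.11|T|$, is the hairpin amplitude
generated by rescattering. It is set to zero in the fits of \cite{CC10,CC24}.

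Table I lists all fourteen modes. As a measure of agreement we use the root mean
square of $\ln(\BR_{\rm th}/\BR_{\rm exp})$. For the six modes calculated in
\cite{CT}, it falls from $0.61$ to $0.18$. In particular,
$\BR(D^+\to\pi^+\eta)$ rises from $0.12\%$ to $0.27\%$, whereas the
SU(3)-symmetric diagrammatic fit gives $0.15\%$ \cite{CC10}. For the ten
Cabibbo-suppressed modes it is $0.32$, compared with $0.35$ in \cite{CC24}. This
last difference is not significant. The gain is that the same accuracy is
reached with three parameters instead of eleven, and that the four
Cabibbo-favored rates are calculated instead of fitted.

Among the modes without an $\eta$ or $\eta'$, we find
$\BR(D_s^+\to K^+\Kb^0)=1.082\,|C_++A|^2\,\%=3.8\%$ and
$\BR(D^+\to K^+\Kb^0)=0.123\,|T_+-A|^2\,\%=0.49\%$, against the measured
$2.9\%$ and $0.61\%$. The rates of $D_s^+\to K^+\eta^{(\prime)}$ are $40\%$ too
low. Like any flavor-symmetric calculation, ours does not describe the ratio of
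$D^0\to K^+K^-$ to $\pi^+\pi^-$ or the decay $D^0\to K^0\Kb^0$.

The result (\ref{main}) can also be reached without (ii) and (iii). The $I=1$
parts of the singly suppressed $D^0$ states ${\bf t}$, ${\bf c}$, ${\bf e}$ are
linearly independent and obey (\ref{alg}). Unitarity in that sector therefore
gives (\ref{three}) again, but with the $\kappa$ of the $a_0$ in place of that
of the $K_0^*$. Suppose that these two values differ, and that the same $T$,
$C$, $E$ nevertheless describe both sectors, as a symmetric diagrammatic
analysis assumes. Subtracting the two versions of the last equation gives
(\ref{ReE}), and hence also $\im E=\beta\re E$. With (\ref{xy}) and (\ref{ImE}),
these conditions are
\begin{equation}
3x_2\beta^2-(5x_1-2p)\beta-2x_2=0,\qquad
E=-\tfrac12(x_1-\beta x_2)\,e^{i\delta}.
\end{equation}
The other orientation of the triangle gives the complex conjugate solution. The
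roots are $\beta=-0.904$ and $0.737$, and only the first has $|C|<|T|$. It
yields $E=-1.014\,e^{i\delta}$ and
\begin{equation}\label{fixed}
\BR(D^0\to\Kb^0\eta)=1.01\%,\qquad \BR(D^0\to\Kb^0\eta')=1.66\% ,
\end{equation}
with no resonance parameter and no model of the weak amplitudes. This is a
consistency condition on symmetric amplitudes rather than a dynamical
explanation. It works less well for the charged mesons. There it leaves one real
constant, and fixing that constant by $D_s^+\to K^+\Kb^0$ gives only
$\BR(D^+\to\pi^+\eta')=0.20\%$.

The close agreement of (\ref{main}) and (\ref{fixed}) with experiment should not
be read as the precision of the model. Assumptions (ii) and (iii) were chosen
with the data known, and three sources of uncertainty are much larger than the
errors in (\ref{input}).

First, the position of the pole matters. For finite $\kappa$, the matrix $K$
acts on $({\bf e}/\sqrt3,\,{\bf d}/\sqrt{15})$ as
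\begin{equation}\label{K8}
\begin{pmatrix}\kappa+\frac23\beta&-\frac{\sqrt5}{3}\beta\\[2pt]
-\frac{\sqrt5}{3}\beta&-\frac23\beta\end{pmatrix}.
\end{equation}
We insert this in (\ref{sqrtS}), continue the resonant eigenphase through
$90^\circ$, and solve for the $\Kb\pi$ triangle again:
\begin{equation}
\begin{array}{c|cccc}
1/\kappa&-1/3&0&1/3&0.76\\ \hline
\delta&-44^\circ&-42^\circ&-40^\circ&-42^\circ\\
\BR(\Kb^0\eta)\ (\%)&1.1&1.0&0.8&0.8\\
\BR(\Kb^0\eta')\ (\%)&1.5&1.6&1.1&0.3
\end{array}
\end{equation}
The exchange phase is stable, but a large $\eta'$ rate needs a nearby pole. For
a single pole, $\kappa=\Gamma_0/[2(m_0-m_D)]$ with constant $\beta$, the
determinant of $1-iK$ vanishes at the complex mass $m_R-i\Gamma_R/2$, where
$\Gamma_R=\Gamma_0/(1+\beta^2)$ and $m_R=m_0+\beta\Gamma_R/3$. The pole
$(1820\pm40)-i(125\pm50)$ MeV, found in a $K$-matrix analysis of $K\pi$
scattering \cite{AS}, corresponds to $1/\kappa=0.1\pm0.2$ and supports (ii). The
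Breit-Wigner values $m_R=1945$ MeV and $\Gamma_R=210$ MeV used in \cite{CT}
correspond to $1/\kappa\approx0.76$ and do not. A better determination of this
pole is thus a direct test of the model.

Second, the unitarization prescription matters. If $S^{1/2}$ is replaced by
$(1-iK)^{-1}$, as in \cite{CT,Zen}, then $T+3E=0$ at the pole. In that case
$E=-x/2$ and $\BR(\Kb^0\eta')=4.3\%$. Equations (\ref{nogo}), (\ref{bound}) and
(\ref{fixed}) do not depend on this choice.

Third, nonet symmetry is a rough approximation for the $\eta'$ \cite{Bol}. We
have kept the meson masses out of $K$, as in \cite{CT}. With physical momenta,
the pole condition becomes $\sum_ik_ie_i\re A_i=0$. At fixed $\Kb\pi$
amplitudes this raises $|{\rm Re}\,A(\Kb^0\eta')|$ by a factor of about
$861/565$, enough to double the rate. Multibody channels have also been
neglected in this section. The exclusion (\ref{nogo}) is free of both
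approximations.

\section{Conclusions}

We have required one unitary $S$ matrix to describe $D\to\Kb\pi$ together with
the decays into an $\eta$ or $\eta'$. Resonance formation with nonet couplings
fails this requirement for any resonance spectrum and any weak amplitudes,
because it implies $\BR(D^0\to\Kb^0\eta')\geq3.8\%$. Quark exchange removes the
conflict. In the nonet-symmetric limit, with the pole of the reaction matrix at
the $D$ mass, the bound becomes $1.6\%$, which the data nearly saturate. For
rescattered tree amplitudes the complete solution is given by (\ref{sol}),
(\ref{dprime}) and (\ref{solplus}). Its three parameters follow from the
$\Kb\pi$ rates. It reproduces the size and phase of the $W$-exchange amplitude
found in diagrammatic fits, and the moduli of all fourteen $\eta$ and $\eta'$
amplitudes within $25\%$. These numerical results are conditional on the stated
assumptions, above all on the pole position and the treatment of the $\eta'$
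mass. Final states with a vector meson have not been considered, and we offer no
explanation of the large rate of $D_s^+\to\rho^+\eta'$.

\begin{table}[p]
{\small Table I. Branching ratios (in \%) of $D$ decays to an $\eta$ or $\eta'$.
Our results are $w|A|^2$, with the amplitudes read off from (\ref{gen}) up to an
overall sign and evaluated with (\ref{TCE}), (\ref{TCA}), $P=0.823-0.738i$,
$c=0.7615$ and $s=0.6481$. The column for \cite{CC24} is its $\phi=40.4^\circ$
solution, and an asterisk marks a rate used in that fit. The data are those
compiled in \cite{CC24}.}
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llccccc}
\hline\hline
Decay & Amplitude & $w$ & Ref.~\cite{CT} & Ref.~\cite{CC24} & This work & Expt.\\
\hline
$D^0\to\Kb^0\eta$ & $\frac{c}{\sqrt2}(C+E)-sE$ & 0.897 & 0.54 & $0.958^*$ & 0.99 & $0.958\pm0.020$\\
$D^0\to\Kb^0\eta'$ & $\frac{s}{\sqrt2}(C+E)+cE$ & 0.656 & 0.90 & $1.773^*$ & 1.65 & $1.773\pm0.047$\\
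$D_s^+\to\pi^+\eta$ & $\sqrt2cA-sT_+$ & 1.148 & 1.30 & $1.68^*$ & 1.40 & $1.68\pm0.09$\\
$D_s^+\to\pi^+\eta'$ & $\sqrt2sA+cT_+$ & 0.946 & 4.37 & $3.94^*$ & 4.88 & $3.94\pm0.25$\\
\hline
$D^+\to\pi^+\eta$ & $\frac{c}{\sqrt2}(P+2A)+sC_+$ & 0.1316 & 0.12 & 0.330 & 0.271 & $0.377\pm0.009$\\
$D^+\to\pi^+\eta'$ & $\frac{s}{\sqrt2}(P+2A)-cC_+$ & 0.1057 & 0.59 & 0.456 & 0.473 & $0.497\pm0.019$\\
$D^0\to\pi^0\eta$ & $\frac{s}{\sqrt2}C-cE$ & 0.0524 & -- & 0.067 & 0.069 & $0.063\pm0.006$\\
$D^0\to\pi^0\eta'$ & $\frac{c}{\sqrt2}C+sE$ & 0.0420 & -- & 0.100 & 0.069 & $0.092\pm0.010$\\
$D^0\to\eta\eta$ & $\frac{c^2}{\sqrt2}(C+E)+scC-\sqrt2s^2E$ & 0.0467 & -- & 0.200 & 0.146 & $0.211\pm0.019$\\
$D^0\to\eta\eta'$ & $sc(C+3E)-\frac{c^2-s^2}{\sqrt2}C$ & 0.0333 & -- & 0.082 & 0.100 & $0.101\pm0.019$\\
$D_s^+\to K^+\eta$ & $\frac{c}{\sqrt2}(A-C_+)-s(P+A)$ & 0.0567 & -- & 0.085 & 0.104 & $0.173\pm0.006$\\
$D_s^+\to K^+\eta'$ & $\frac{s}{\sqrt2}(A-C_+)+c(P+A)$ & 0.0439 & -- & 0.156 & 0.156 & $0.264\pm0.024$\\
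\hline
$D^+\to K^+\eta$ & $\frac{c}{\sqrt2}(T_++A)-sA$ & 0.00642 & -- & 0.0104 & 0.0102 & $0.0125\pm0.0016$\\
$D^+\to K^+\eta'$ & $\frac{s}{\sqrt2}(T_++A)+cA$ & 0.00472 & -- & 0.0107 & 0.0133 & $0.0185\pm0.0020$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
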